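# A short proof of global existence for the many-body Maxwell–Pauli equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieffer proved that the Maxwell–Pauli equations for $N$ electrons and $K$ static nuclei have global finite-energy weak solutions if $\alpha\le 0.06$ and $\alpha^2\max_k Z_k\le 0.041$. We give a short, self-contained proof. It consists of an elementary lower bound on the energy and a finite-dimensional approximation that conserves energy. It uses neither a well-posedness theory for a regularized PDE nor the theorem on stability of matter in magnetic fields. It works whenever $\alpha^2\max_k Z_k\le 0.15$, with no separate condition on $\alpha$.

## 1. Introduction

Fix $N\ge1$, $K\ge 0$, $\alpha>0$, distinct points $R_1,\dots,R_K\in\mathbb R^3$, and charges $Z_k\ge0$. Put $Z=\max_k Z_k$, with $Z=0$ if $K=0$. The Coulomb potential is

$$
V=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{j=1}^N W(x_j)+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|},
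\qquad W(x)=\sum_{k=1}^K\frac{Z_k}{|x-R_k|}.
$$

Write $p=-i\nabla$. Let $\sigma$ be the vector of Pauli matrices, and $\sigma_j$ its copy acting on the $j$th spin. Unlabelled norms and inner products are those of $L^2$. Inner products are antilinear in the first argument.

The many-body Maxwell–Pauli equations, in the units of [K], are

$$
\begin{aligned}
i\partial_t\psi&=\Big(\sum_{j=1}^N[\sigma_j\cdot(p_j+A(x_j))]^2+V+F[A,\partial_tA]\Big)\psi,\\
(4\alpha^2\partial_t^2-\Delta)A&=8\pi\alpha^2\,\mathcal PJ[\psi,A],\qquad \operatorname{div}A=0.
\end{aligned}\tag{1}
$$

Here $\mathcal P$ is the orthogonal projection onto divergence-free fields. The field energy and the current are

$$
F[A,\dot A]=\frac{\|\operatorname{curl}A\|^2}{8\pi\alpha^2}+\frac{\|\dot A\|^2}{2\pi},
$$

$$
J[\psi,A](x)=-\sum_{j=1}^N\operatorname{Re}\int\big\langle\sigma_j\psi,\ \sigma_j\cdot(p_j+A(x_j))\psi\big\rangle_{\mathbb C^{2^N}}\Big|_{x_j=x}\ \prod_{i\ne j}dx_i .
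$$

Let $X$ be the antisymmetric subspace of $H^1(\mathbb R^{3N};\mathbb C^{2^N})$. Let $Y$ and $L^2_{\rm df}$ be the divergence-free subspaces of $H^1(\mathbb R^3;\mathbb R^3)$ and $L^2(\mathbb R^3;\mathbb R^3)$. As in [K], a *weak solution* satisfies (1) in the sense of $H^{-1}$-valued distributions in time. The total energy is

$$
\mathcal E(\psi,A,\dot A)=\sum_j\|\sigma_j\cdot(p_j+A(x_j))\psi\|^2+\langle\psi,V\psi\rangle+F[A,\dot A].
$$

**Theorem.** *Suppose $\alpha^2Z\le0.15$. For every $(\psi_0,a_0,\dot a_0)\in X\times Y\times L^2_{\rm df}$ with $\|\psi_0\|=1$, the system (1) has a weak solution for which*

$$
(\psi,A,\partial_tA):[0,\infty)\to X\times Y\times L^2_{\rm df}
$$

*is weakly continuous and equals $(\psi_0,a_0,\dot a_0)$ at $t=0$. Moreover, $\|\psi(t)\|=1$ and $\mathcal E(t)\le\mathcal E(0)$ for all $t\ge0$.*

### Previous results

Kieffer [K, Theorem 1] proved the existence statement for $\alpha\le0.06$ and $\alpha^2Z\le0.041$; see also his thesis [K2]. I know of no other proof.

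Building on Guo, Nakamitsu and Strauss [GNS], he introduces a parabolic regularization with a nonlinear normalizing term and a smoothed vector potential. He proves that it is locally well posed in $H^m$ for $1\le m\le2$, using Kato–Ponce, heat and wave estimates. He then derives a dissipation law, bounds the Coulomb energy by a scaling argument, and passes to the limit.

His bound on the Coulomb energy rests on the stability theorem of Lieb, Loss and Solovej [LLS]. That theorem in turn uses the Cwikel–Lieb–Rozenblum bound and the Lieb–Yau electrostatic inequality.

For related systems, Bejenaru and Tataru [BT] proved global well-posedness of the one-body Maxwell–Schrödinger equations in the energy space. Germain, Mauser and Möller [GMM] constructed global weak solutions of the Pauli–Darwin and Pauli–Poisswell equations.

### What is new

The main contribution is a simpler proof, based on three observations.

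1. **The nuclei do not move.** The lower bound on the energy therefore need not be uniform in their positions. We may discard all Coulomb repulsion, and the remaining bound has a short direct proof (Section 3).
2. **Restriction to finite-dimensional subspaces preserves charge and energy exactly.** The existence theorem for ODEs thus replaces the whole regularized PDE theory.
3. **Conservation of charge gives strong convergence.** The current integrates over $N-1$ unbounded variables, so local compactness does not identify its limit. We first pass to the limit in the Pauli equation. That equation conserves the $L^2$ norm, which turns weak convergence into strong convergence.

The theorem is also stronger than [K, Theorem 1]. It drops the condition $\alpha\le0.06$, replaces $0.041$ by $0.15$, and includes conservation of charge and the energy inequality.

The individual techniques are known. Ma, Cao, Huang and Lin [MCHL] used a conservative Galerkin scheme for the one-body Maxwell–Schrödinger equations on a bounded domain. Lemma 1 is an inequality of Lieb–Thirring type with exponent $1/2$; such inequalities were applied to magnetic stability by Lieb, Siedentop and Solovej [LSS]. We prove it by Rumin's method [R] (see also [F]), with a smooth cutoff as in [FHJN]. Inequality (10) is a localized uncertainty principle of the kind used in [LD, LLS].

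Beyond basic functional analysis and ODE theory, we use only Rellich's theorem and the Sobolev, Hardy and diamagnetic inequalities.

## 2. The weak formulation

Constants $C$ may depend on $N$, $\alpha$, the nuclei and the initial data. Define the $N$-tuples

$$
M_w\psi=\big(\sigma_j\cdot w(x_j)\,\psi\big)_{j=1}^N,\qquad
D_A\psi=(\sigma_j\cdot p_j\psi)_{j=1}^N+M_A\psi .
$$

For $\psi\in H^1(\mathbb R^{3N};\mathbb C^{2^N})$ and $w\in H^1(\mathbb R^3;\mathbb R^3)$,

$$
\|D_0\psi\|=\|\nabla\psi\|,\qquad
\|M_w\psi\|^2\le C\|\nabla w\|^2\|\psi\|\,\|\nabla\psi\|,\qquad
\|V\psi\|\le C\|\psi\|_{H^1}.\tag{2}
$$

The first relation is $(\sigma\cdot p)^2=-\Delta$, and the third follows from Hardy's inequality. For the second, apply $\|wf\|^2\le\|w\|_6^2\|f\|_2\|f\|_6$ and Sobolev's inequality in $x_j$. Then apply Cauchy–Schwarz in the other variables.

For $A,w\in Y$, set

$$
\begin{aligned}
h_A(\phi,\psi)&=\langle D_A\phi,D_A\psi\rangle+\langle V\phi,\psi\rangle,\\
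g_{\psi,A}(w)&=\frac{\langle\nabla w,\nabla A\rangle}{4\pi\alpha^2}+2\operatorname{Re}\langle M_w\psi,D_A\psi\rangle .
\end{aligned}
$$

By (2), these are bounded functionals of $\phi\in X$ and $w\in Y$. The bounds are uniform when $\|\psi\|_{H^1}$ and $\|\nabla A\|$ are bounded.

We have $\mathcal E=h_A(\psi,\psi)+F$, and $\|\operatorname{curl}A\|=\|\nabla A\|$ on $Y$. Hence $g_{\psi,A}(w)$ is the derivative of $\mathcal E$ with respect to $A$ in the direction $w$.

It suffices to find a weakly continuous triple $(\psi,A,\partial_tA)$ such that, for all $t\ge0$,

$$
i\langle\phi,\psi(t)-\psi_0\rangle=\int_0^t h_{A(\tau)}(\phi,\psi(\tau))\,d\tau\qquad(\phi\in X),\tag{3}
$$

$$
\langle w,\partial_tA(t)-\dot a_0\rangle=-\pi\int_0^t g_{\psi(\tau),A(\tau)}(w)\,d\tau\qquad(w\in Y).\tag{4}
$$

Indeed, given arbitrary $H^1$ test functions $\phi$ and $w$, apply (3) to the antisymmetric part of $\phi$ and (4) to $\mathcal Pw$. The form $h_A$ is permutation invariant, and $\int w\cdot J=-\operatorname{Re}\langle M_w\psi,D_A\psi\rangle$. We therefore obtain (1) in $H^{-1}$, except that the scalar term $F$ is missing.

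To restore it, multiply $\psi(t)$ by the phase

$$
\exp\Big(-i\int_0^tF[A,\partial_tA](\tau)\,d\tau\Big).
$$

This phase is locally Lipschitz, since $F$ is locally bounded and lower semicontinuous along a weakly continuous path. It does not change the initial data, the current, the norm or the energy.

## 3. The energy controls the field

Fix $A\in Y$ and put $B=\operatorname{curl}A$. Let $H=(p+A)^2$ be the nonnegative self-adjoint operator on $L^2(\mathbb R^3;\mathbb C^2)$ defined by its quadratic form. For $u\in H^1(\mathbb R^3;\mathbb C^2)$ and $t>0$, the diamagnetic inequalities state that

$$
\big|\nabla|u|\big|\le|(p+A)u|,\qquad |e^{-tH}u|\le e^{t\Delta}|u|\qquad\text{a.e.}\tag{5}
$$

The first follows from $\nabla|u|^2=2\operatorname{Re}\langle u,(\nabla+iA)u\rangle_{\mathbb C^2}$. The second holds for scalar functions and every real $A\in L^2_{\rm loc}$ [S]. For spinors, apply the scalar version to $\langle e,u\rangle_{\mathbb C^2}$ for a countable dense set of unit vectors $e$.

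Put

$$
\kappa=\frac{48\ln2}{(8\pi)^{3/2}} .
$$

Since $\ln2<0.694$ and $\sqrt{8\pi}>5$, we have $8\pi\kappa<20/3$.

**Lemma 1.** *Let $u_1,\dots,u_N\in H^1(\mathbb R^3;\mathbb C^2)$ be orthonormal in $L^2$. Suppose that the functions $(p+A)u_j$ are mutually orthogonal, with norms $\mu_j$. Then $\rho=\sum_j\mu_j^{-1}|u_j|^2$ satisfies*

$$
\int\rho^2\le\kappa\sum_j\mu_j .
$$

*Proof.* Note that $\mu_j>0$ by (5). Fix $t>0$ and put $v_j=e^{-tH}u_j$. For $z\in\mathbb C^N$, let $f=|\sum_jz_ju_j|$. The two orthogonality assumptions and (5) give

$$
\int|\xi|^{2s}|\hat f(\xi)|^2d\xi\le\sum_j\mu_j^{2s}|z_j|^2\qquad(s=0,1).
$$

By (5), Fourier inversion and Cauchy–Schwarz,

$$
\Big|\sum_jz_jv_j(x)\Big|^2\le\big(e^{t\Delta}f(x)\big)^2\le c_s\sum_j\mu_j^{2s}|z_j|^2,\tag{6}
$$

where

$$
c_s=\int\frac{e^{-2t|\xi|^2}}{|\xi|^{2s}}\frac{d\xi}{(2\pi)^3}=\frac{(4t)^s}{(8\pi t)^{3/2}}\qquad(s=0,1).
$$

For $x$ outside one null set, the resulting bound holds for a countable dense set of $z$, and hence for all $z$. For each of the two spin components $a$, take $z_j=\mu_j^{-2s}\overline{v_j^a(x)}$. Adding the two bounds gives $\sum_j\mu_j^{-2s}|v_j(x)|^2\le2c_s$. By Cauchy–Schwarz,

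$$
\sum_j\mu_j^{-1}|v_j(x)|^2\le2\sqrt{c_0c_1}=\frac ct,\qquad c=\frac4{(8\pi)^{3/2}} .
$$

The triangle inequality in $\mathbb C^{2N}$ now yields

$$
\int\Big(\sqrt{\rho(x)}-\sqrt{c/t}\Big)_+^2dx\le\sum_j\mu_j^{-1}\|(1-e^{-tH})u_j\|^2.\tag{7}
$$

Integrate (7) against $dt/t^2$, using the spectral theorem and the identities

$$
\int_0^\infty\Big(\sqrt\rho-\sqrt{c/t}\Big)_+^2\frac{dt}{t^2}=\frac{\rho^2}{6c},
\qquad
\int_0^\infty(1-e^{-t\lambda})^2\frac{dt}{t^2}=2\lambda\ln2\quad(\lambda\ge0).
$$

The result is $\int\rho^2\le12c\ln2\,\sum_j\mu_j=\kappa\sum_j\mu_j$. ∎

Choose $r>0$ so that the balls of radius $r$ about the nuclei are disjoint. Put $b=\frac3{2r}\sum_kZ_k$.

**Lemma 2.** *For all $A\in Y$ and $\psi\in X$ with $\|\psi\|=1$,*

$$
h_A(\psi,\psi)\ge-\kappa Z\|B\|^2-N(Z^2+b).
$$

*Proof.* **Reduction to orbitals.** Drop the two positive sums in $V$. What remains of $h_A$ is the sum, over the $N$ particles, of the one-body form

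$$
q(u)=\|\sigma\cdot(p+A)u\|^2-\int W|u|^2 .
$$

By density and (2), we may assume that $\psi\in\bigwedge^NU$ for a finite-dimensional space $U\subset H^1(\mathbb R^3;\mathbb C^2)$. Take an orthonormal basis of $U$ that diagonalizes $q$. Its Slater determinants diagonalize the many-body form. It therefore suffices to show that

$$
\sum_{j=1}^Nq(u_j)\ge-\kappa Z\|B\|^2-N(Z^2+b)\tag{8}
$$

for orthonormal $u_1,\dots,u_N$. The left side is a trace, so it depends only on the span of the $u_j$. After a unitary change of basis, we may assume that the $(p+A)u_j$ are orthogonal too.

Let $\mu_j$ and $\rho$ be as in Lemma 1. Put $d_j=\|\sigma\cdot(p+A)u_j\|$ and $S=\sum_j\mu_j$.

**The spin term.** The identity $[\sigma\cdot(p+A)]^2=(p+A)^2+\sigma\cdot B$ extends by density to quadratic forms with $u,A\in H^1$. It gives $\mu_j^2\le d_j^2+\int|B||u_j|^2$. Hence

$$
\mu_j\le d_j+\mu_j^{-1}\int|B||u_j|^2 :
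$$

this is trivial if $\mu_j\le d_j$, and otherwise follows on dividing by $\mu_j$. Summing and using Lemma 1,

$$
S\le\sum_jd_j+\|B\|\sqrt{\kappa S}\le\sum_jd_j+\frac\kappa2\|B\|^2+\frac S2 .
$$

Thus

$$
S\le2\sum_jd_j+\kappa\|B\|^2.\tag{9}
$$

**The Coulomb term.** The vector field

$$
G(x)=\sum_kZ_k\,(x-R_k)\Big(\frac1{|x-R_k|}-\frac1r\Big)_+
$$

satisfies $|G|\le Z$. Its distributional divergence is

$$
\operatorname{div}G=\sum_kZ_k\Big(\frac2{|x-R_k|}-\frac3r\Big)\mathbf 1_{\{|x-R_k|<r\}}\ge2W-2b .
$$

Integration by parts and (5) give

$$
\int W|u_j|^2\le b-\int|u_j|\,G\cdot\nabla|u_j|\le b+Z\mu_j.\tag{10}
$$

Combining (9) and (10),

$$
\sum_jq(u_j)\ge\sum_j(d_j^2-2Zd_j)-\kappa Z\|B\|^2-Nb .
$$

Since $d_j^2-2Zd_j\ge-Z^2$, this proves (8). ∎

If $\alpha^2Z\le0.15$, then $\theta=8\pi\kappa\,\alpha^2Z<1$. Lemma 2 therefore gives

$$
\mathcal E(\psi,A,\dot A)\ge(1-\theta)F[A,\dot A]-C\qquad(\psi\in X,\ \|\psi\|=1).\tag{11}
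$$

This is the only use of the hypothesis on $\alpha^2Z$.

## 4. Proof of the theorem

### Step 1. A finite-dimensional system

Choose increasing finite-dimensional subspaces $X_n\subset X$ (complex) and $Y_n\subset Y$ (real), with dense unions, such that $\psi_0\in X_1$ and $a_0\in Y_1$. Let $\Pi_n$ be the $L^2$-orthogonal projection onto $Y_n$. By mollification, $Y$ is dense in $L^2_{\rm df}$, so $\Pi_n\dot a_0\to\dot a_0$ in $L^2$.

We seek $\psi_n(t)\in X_n$ and $A_n(t)\in Y_n$ such that

$$
i\langle\phi,\dot\psi_n\rangle=h_{A_n}(\phi,\psi_n),\qquad
\langle w,\ddot A_n\rangle=-\pi g_{\psi_n,A_n}(w)
\qquad(\phi\in X_n,\ w\in Y_n),\tag{12}
$$

with $(\psi_n,A_n,\dot A_n)(0)=(\psi_0,a_0,\Pi_n\dot a_0)$. In real coordinates this is an ODE with polynomial right side, so it has a local solution.

Taking $\phi=\psi_n$ and imaginary parts gives $\|\psi_n(t)\|=1$. Taking $\phi=\dot\psi_n$ and $w=\dot A_n$ gives

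$$
\frac d{dt}\mathcal E(\psi_n,A_n,\dot A_n)
=2\operatorname{Re}h_{A_n}(\dot\psi_n,\psi_n)+g_{\psi_n,A_n}(\dot A_n)+\frac1\pi\langle\dot A_n,\ddot A_n\rangle
=2\operatorname{Re}\big(i\|\dot\psi_n\|^2\big)=0 .
$$

Hence $\mathcal E(\psi_n,A_n,\dot A_n)\le\mathcal E_0:=\mathcal E(\psi_0,a_0,\dot a_0)$.

By (11), $\|\nabla A_n\|+\|\dot A_n\|\le C$. Also $\|D_{A_n}\psi_n\|^2\le\mathcal E_0+\|V\psi_n\|$, so (2) gives

$$
\|\nabla\psi_n\|^2\le2\|D_{A_n}\psi_n\|^2+2\|M_{A_n}\psi_n\|^2\le C(1+\|\nabla\psi_n\|).
$$

Consequently, with $C$ independent of $n$ and $t$,

$$
\|\psi_n(t)\|_{H^1}+\|\nabla A_n(t)\|+\|\dot A_n(t)\|\le C,\qquad\|A_n(t)\|\le\|a_0\|+Ct.\tag{13}
$$

In particular, the solution of (12) exists for all $t\ge0$.

### Step 2. A weak limit

Fix $\phi\in X_m$ and $w\in Y_m$. By (12) and (13), the functions

$$
\langle\phi,\psi_n(t)\rangle,\qquad\langle w,A_n(t)\rangle,\qquad\langle w,\dot A_n(t)\rangle\qquad(n\ge m)
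$$

are uniformly Lipschitz in $t$ and bounded at $t=0$. By Arzelà–Ascoli and a diagonal argument, they converge locally uniformly along one subsequence, for all $m$, $\phi$ and $w$. By density and (13), for **every** $t\ge0$,

$$
\psi_n(t)\rightharpoonup\psi(t)\ \text{ in }X,\qquad
A_n(t)\rightharpoonup A(t)\ \text{ in }Y,\qquad
\dot A_n(t)\rightharpoonup E(t)\ \text{ in }L^2_{\rm df}.
$$

The limits are locally bounded in these spaces, and their pairings with the above test functions are continuous. They are therefore weakly continuous. They take the prescribed initial values. Passing to the limit in $A_n(t)=a_0+\int_0^t\dot A_n$ gives $E=\partial_tA$.

### Step 3. The Pauli equation

Fix $t$. By Rellich's theorem, $A_n\to A$ in $L^2_{\rm loc}(\mathbb R^3)$. Hence $D_{A_n}\phi\to D_A\phi$ in $L^2$ for smooth compactly supported $\phi$. By (2), (13) and density, the same holds for every $\phi\in H^1$.

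The sequence $D_{A_n}\psi_n$ is bounded in $L^2$. It converges to $D_A\psi$ in distributions, because $A_n$ converges strongly in $L^2_{\rm loc}$ and $\psi_n$ converges weakly in $H^1$. Thus

$$
D_{A_n}\psi_n\rightharpoonup D_A\psi\quad\text{in }L^2.\tag{14}
$$

Since $V\phi\in L^2$, it follows that $h_{A_n}(\phi,\psi_n)\to h_A(\phi,\psi)$ for each $t$ and each $\phi\in X$.

Integrate the first equation in (12) in time. Dominated convergence gives (3) for $\phi\in\bigcup_mX_m$, and density extends it to all $\phi\in X$.

### Step 4. No charge is lost

We check the standard fact that (3) conserves the norm. Subtract (3) at two times $s<s'$, take $\phi=\psi(s)+\psi(s')$, and take imaginary parts:

$$
\|\psi(s')\|^2-\|\psi(s)\|^2=\operatorname{Im}\int_s^{s'}h_{A(\tau)}\big(\psi(s)+\psi(s'),\psi(\tau)\big)\,d\tau .
$$

Sum this over a partition of $[0,t]$ and let the mesh tend to zero. For each $\tau$, the first argument of $h_{A(\tau)}$ tends weakly in $X$ to $2\psi(\tau)$. Dominated convergence gives

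$$
\|\psi(t)\|^2-1=2\operatorname{Im}\int_0^th_{A(\tau)}(\psi(\tau),\psi(\tau))\,d\tau=0 .
$$

Thus $\|\psi(t)\|=1=\|\psi_n(t)\|$. Together with weak convergence, this gives

$$
\psi_n(t)\to\psi(t)\quad\text{strongly in }L^2(\mathbb R^{3N})\text{ for every }t.\tag{15}
$$

### Step 5. The Maxwell equation and the energy

Fix $t$ and $w\in Y$. By (2), (13) and (15), $M_w\psi_n\to M_w\psi$ strongly in $L^2$. With (14), this gives $g_{\psi_n,A_n}(w)\to g_{\psi,A}(w)$.

Integrate the second equation in (12) in time. Dominated convergence and density give (4).

Finally, $\langle\psi_n,V\psi_n\rangle\to\langle\psi,V\psi\rangle$ by (2), (13) and (15). The other terms of $\mathcal E$ are positive multiples of squared norms of weakly convergent sequences. Hence $\mathcal E(t)\le\mathcal E_0$. Restoring the phase as in Section 2 completes the proof. ∎

**Remark.** Section 4 needs only (11), with any $\theta<1$. It therefore also gives the supplementary statement in [K] for $N=K=1$ and $Z<Z_c$, where $Z_c$ is the critical charge of Fröhlich, Lieb and Loss. They proved that the energy is bounded below for every charge $Z'<Z_c$ [FLL]. Choose $Z'\in(Z,Z_c)$ and put $\theta=Z/Z'$. Then $\mathcal E_Z\ge\theta\mathcal E_{Z'}+(1-\theta)F$, which implies (11).
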